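\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dsg}{\mathrm{D_{sg}}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ms}{\mathrm{m}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
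\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title[Stability conditions for singular Gushel--Mukai varieties]{Stability conditions for Kuznetsov components of singular Gushel--Mukai varieties in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Bridgeland stability conditions on the Kuznetsov component of every Gushel--Mukai scheme over an algebraically closed field. The characteristic is arbitrary, and the scheme may be singular, reducible, or nonreduced. The stability conditions satisfy a mass--Hom bound and have the support property on the whole numerical Grothendieck group.
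\end{abstract}

\maketitle

\section{Introduction}

Perry, Pertusi, and Zhao \cite{PPZ} proved that the Kuznetsov component of a smooth Gushel--Mukai variety in characteristic $0$ carries a stability condition. Our aim is to show that neither smoothness nor the assumption on the characteristic is needed.

\subsection{Background on existence theorems}
Stability conditions in the sense of Bridgeland \cite{Br07} are now known to exist on the derived category of every projective scheme \cite{Li, LLL}. This does not settle the question for semiorthogonal components. Bayer, Lahoz, Macr\`i, and Stellari \cite{BLMS} treated the Kuznetsov components of cubic fourfolds and of many Fano threefolds, including smooth Gushel--Mukai threefolds. In \cite{PPZ} their method is applied to a conic fibration on a general Gushel--Mukai fourfold, and the other smooth cases are reached by homological projective duality. It is remarked there that the argument should extend to sufficiently large characteristic.

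Since then, Kuznetsov, Liu, and Perry \cite{KLP} have induced bounded t-structures on many semiorthogonal components. Wu \cite{Wu} (in degrees $3,4,6$) and Aravena, Liu, and Tevelev \cite{ALT} (in all degrees) have constructed stability conditions on Kuznetsov components of smooth complex Fano hypersurfaces. For singular varieties the Kuznetsov component is no longer proper, and the closest result we know is that of Liu and Mao \cite[\S12]{LM}, who treat certain singular Fano threefolds by tilting.

\subsection{Kuznetsov components of Gushel--Mukai schemes}
Let $k$ be an algebraically closed field of any characteristic, and let $V$ be a $5$-dimensional vector space.

\begin{definition}
A \emph{Gushel--Mukai (GM) scheme} of dimension $n$, where $2 \leq n \leq 6$, is a scheme-theoretic intersection
\[
X = \Cone(\Gr(2,V)) \cap \bP^{n+4} \cap \{q = 0\} \subset \bP^{10},
\]
with $q$ a quadratic form, which has dimension $n$ and does not contain the vertex of the cone.
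\end{definition}

The condition on the vertex is what allows one to pull back the tautological subbundle $\cU$ to $X$, and so to define the Kuznetsov component as in \cite{KP}:
\[
\Ku(X) = \langle \cO_X, \cU_X^{\vee}, \dots, \cO_X(n-3), \cU_X^{\vee}(n-3) \rangle^{\perp} \subset \Db(X).
\]
For $n = 2$ this is all of $\Db(X)$. Let $\cN(\Ku(X))$ be the Grothendieck group of $\Ku(X)$ modulo the classes whose Euler pairing with every perfect complex vanishes. It is a lattice of finite rank \cite[\S12]{BLMNPS}.

\subsection{Results}
Our main result is the following.

\begin{theorem}\label{main}
For every GM scheme $X$ over $k$, there is a Bridgeland stability condition on $\Ku(X)$.
\end{theorem}

The construction gives more. Let $L \subset \wedge^2 V^{\vee}$ be the space of Pl\"ucker linear forms vanishing on $\bP^{n+4}$, and let $\Theta$ be the rotation autoequivalence of $\Ku(X)$ defined in \eqref{Theta}.

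\begin{theorem}\label{precise}
The stability condition $\sigma = (Z, \cP)$ in Theorem~\ref{main} can be chosen so that:
\begin{enumerate}
\item For every perfect complex $Q$ on $X$ there is a constant $C_Q$ such that
\[
\sum_i \dim \Hom(Q, E[i]) \leq C_Q \, |Z(E)| \quad \text{for all $\sigma$-semistable $E$.}
\]
\item $Z$ factors through $\cN(\Ku(X))$, and the support property holds on this lattice.
\item If every nonzero form in $L$ has rank $4$, then $\Theta(\cP(\phi)) = \cP(\phi+1)$ for all $\phi$.
\end{enumerate}
\end{theorem}

Part (1) is a mass--Hom bound in the sense of \cite{HLR}, and (3) says that $\sigma$ is of Gepner type in the sense of \cite{Toda}. We do not address here the extension of the results of \cite{PPZ} on moduli spaces.

The proof uses neither conic fibrations nor the duality between GM varieties, so it is new in the smooth case as well. It has two parts.

\subsubsection{Changing the quadric}
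The affine cone over $\Gr(2,V)$ has a noncommutative resolution $\Lambda$, introduced by Kuznetsov \cite{Ku08}. A Verdier quotient of $\Ku(X)$ is the category of graded matrix factorizations of a quadric over a polynomial extension of $\Lambda$. We show that a stability condition of Gepner type can be moved from one such quadric to any other. It then suffices to find one on a single K3 surface of degree $10$.

Inducing stability conditions along a functor goes back to Polishchuk \cite{Po}, and restriction to a hyperplane is the method of \cite{Wu, ALT} for smooth hypersurfaces. We use a version that does not need properness, together with the observation that for quadrics the restriction can be reversed. In characteristic $0$, the relevant involution of the K3 category and an invariant geometric stability condition appear in \cite{BP} and \cite[\S7]{PPZ2}. There the stability condition is derived from \cite{BLMS}, whereas we verify invariance directly.

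\subsubsection{Lifting from the quotient}
The quotient functor has a kernel governed by the forms of rank $2$ in $L$, as homological projective duality \cite{Ku06} would predict. We put a heart on this kernel by a tilt modeled on \cite{Br02}, and glue it to the heart on the quotient in the manner of perverse coherent sheaves \cite{AB}. Finally we give the objects of the kernel a small mass, an idea studied in general in \cite{BPPW}.

\subsection{Organization of the paper}
Section~\ref{sec-alg} describes $\Ku(X)$ by graded modules and matrix factorizations. Section~\ref{sec-linear} studies the category attached to the linear equations of $X$. In Section~\ref{sec-mf} we construct stability conditions on matrix factorizations, and in Section~\ref{sec-glue} we prove Theorems~\ref{main} and~\ref{precise}.

\subsection{Notation and conventions}
Modules are graded right modules, and $M(i)_j = M_{i+j}$. For a graded noetherian ring $B$, we write $\Dsg(B)$ for the quotient of the bounded derived category $\Db(\gr B)$ of finitely generated modules by the perfect complexes. We set $\hom^i(E,F) = \dim \Hom(E, F[i])$ and $\hom^{\bullet} = \sum_i \hom^i$.

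A pre-stability condition is a pair $(Z,\cP)$ of a central charge and a compatible slicing. A stability condition is one with the support property. The mass $\ms(E)$ is the sum of $|Z|$ over the Harder--Narasimhan (HN) factors of $E$. The letter $C$ denotes a constant which may change from line to line.

\section{Kuznetsov components and matrix factorizations}\label{sec-alg}

In this section we identify $\Ku(X)$ with a singularity category, and a quotient of it with a category of matrix factorizations. The methods are known. We give the arguments because our rings are noncommutative and the characteristic is arbitrary.

\subsection{The algebra $\Lambda$}
Let $G = \Gr(2,V)$. Its homogeneous coordinate ring $R$ is Gorenstein of dimension $7$, with $\omega_R = R(-5)$. Put
\[
T_{2i} = \cO(i), \quad T_{2i+1} = \cU^{\vee}(i), \quad T = T_0 \oplus T_1, \quad \Lambda = \bigoplus_{i \geq 0} \Hom_G(T, T(i)).
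\]
Thus $\Lambda_0$ is the path algebra of the Kronecker quiver with five arrows.

We will use the algebras $A = \Lambda[z_1, \dots, z_r]$, with the $z_i$ central of degree $1$. They have a second grading by \emph{length}, in which $\Hom(T_a, T_b)$ has length $b-a$ and $z_i$ has length $2$. Write $A_{(m)}$ for the part of length $m$ and $J$ for the ideal of elements of positive length. Then $A/J = A_{(0)}$ is the algebra $\bk = ke_0 \times ke_1$.

\begin{lemma}\label{Gr}
The space $\Ext^{\bullet}_G(T_a,T_b)$ is concentrated in degree $0$ if $b \geq a$, vanishes if $-9 \leq b-a \leq -1$, and is concentrated in degree $6$ if $b - a \leq -10$. The bundles $T_0, \dots, T_9$ form a full exceptional collection.
\end{lemma}

\begin{proof}
The bundle $\Sym^i \cU^{\vee}(j)$ has no higher cohomology for $j \geq 0$, by Kempf vanishing. It has no cohomology for $-3 \leq j \leq -1$, as one sees on the $\bP^3$-bundle $\bP_G(\cU) \to \bP(V)$. For $\delta = b-a$, the bundle $T_a^{\vee} \otimes T_b$ is $\cU^{\vee}((\delta-1)/2)$, or $\cO(\delta/2)$, or an extension of $\Sym^2\cU^{\vee}(\delta/2-1)$ by $\cO(\delta/2)$. This settles $\delta \geq -5$ and shows that the $T_a$ are exceptional. Serre duality gives the remaining $\delta$.

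The generalized Eagon--Northcott complexes of the surjection $V^{\vee} \otimes \cO \to \cU^{\vee}$ are exact \cite[Theorem A2.10]{Ei}. Two of them read
\begin{gather*}
0 \to \cU(-1) \to \cO(-1)^{5} \to \cO^{10} \to (\cU^{\vee})^5 \to \Sym^2\cU^{\vee} \to 0, \\
0 \to \cO(-1) \to \cO^{10} \to (\cU^{\vee})^{10} \to (\Sym^2\cU^{\vee})^5 \to \Sym^3 \cU^{\vee} \to 0.
\end{gather*}
Hence $\langle T_{-3}, \dots, T_6 \rangle$ contains $\Sym^i\cU^{\vee}(j)$ whenever $i,j \geq 0$ and $i + j \leq 3$. These bundles filter the exterior powers of $(\cU^{\vee})^{3}$, and every point of $G$ is the zero scheme of a regular section of $(\cU^{\vee})^3$. So this admissible subcategory contains all skyscraper sheaves and equals $\Db(G)$. Mutating $T_{-3}$ to the right end and twisting gives the claim.
\end{proof}

In particular $\Lambda$ is a maximal Cohen--Macaulay $R$-module. The trace pairing gives a bimodule isomorphism $\Lambda \cong \Hom_R(\Lambda,R)$, since both sides are reflexive and agree away from the origin.

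\subsection{The singularity category}\label{subsec-sg}
Let $X$ be a GM scheme. After eliminating the cone variable if possible, its homogeneous coordinate ring is
\[
R_X = R'/(\ell_1, \dots, \ell_c, q), \qquad R' = R \ \text{ or } \ R' = R[z_0].
\]
Here $\ell_1, \dots, \ell_c$ is a basis of $L$, we have $c \leq 4$, and $\ell_1, \dots, \ell_c,q$ is a regular sequence. Set
\[
A = \Lambda \otimes_R R', \qquad A_L = A/(\ell_1, \dots, \ell_c), \qquad B = A_L/(q),
\]
and define $\Gamma \colon \Db(X) \to \Db(\gr B)$ by $\Gamma(E) = \bigoplus_{j \geq 1} \RHom(T(-j),E)$.

\begin{proposition}\label{orlov}
\begin{enumerate}
\item $\Gamma$ induces an equivalence $\Ku(X) \simeq \Dsg(B)$.
\item The perfect complexes in $\Ku(X)$ correspond to the thick subcategory generated by the simple modules.
\item The grading shift $(1)$ corresponds to
\begin{equation}\label{Theta}
\Theta(E) = \Cone\bigl(\RHom(T,E(1)) \otimes^{\mathrm L}_{\Lambda_0} T \to E(1)\bigr).
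\end{equation}
\item $\Lambda$ has finite global dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
This is Orlov's argument \cite{Or}. Put $a = n-2$, so that $\omega_{R_X} = R_X(-a)$. The $R_X$-module $B$ is maximal Cohen--Macaulay, and $B \cong \Hom_{R_X}(B,R_X)$. Thus $\RHom_B(-,B) = \RHom_{R_X}(-,R_X)$, and $B$ has finite injective dimension on both sides. Moreover $B_0 = \Lambda_0$ has finite global dimension. For such a ring, $\Dsg(B)$ is equivalent to the subcategory $\cW \subset \Db(\gr B)$ of complexes $N$ with cohomology in internal degrees $\geq 1$ and with $\RHom(N,B(-j)) = 0$ for all $j \geq 1$; see \cite{Or}, and \cite{BS, IY} for $B_0 \neq k$. By local duality, the second condition says that the local cohomology $\mathrm R\Gamma_{\mathfrak m}(N)$ lies in internal degrees $\leq -a$.

The sheaf of algebras associated to $B$ is $\mathcal{E}nd(T_X)$, so by Morita equivalence every $N$ defines an object $\widetilde N \in \Db(X)$. There is an exact triangle
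\[
\mathrm R\Gamma_{\mathfrak m}(N) \to N \to \bigoplus_{j \in \bZ} \RHom(T(-j), \widetilde N).
\]
It shows that $N \in \cW$ if and only if $\widetilde N \in \Ku(X)$ and $N \cong \Gamma(\widetilde N)$. This proves (1). Taking $N = B$ shows that the collection defining $\Ku(X)$ is exceptional.

The representative in $\cW$ of a simple module differs from it by perfect complexes of $B$-modules, so it defines a perfect complex on $X$. Conversely, the $T(i)$ generate the perfect complexes on $X$, and $\Gamma(T(i))$ agrees with $B(i)$ up to modules of finite length. This proves (2).

We have $\Gamma(E)(1) = \bigoplus_{j \geq 0} \RHom(T(-j),E(1))$. The cone of the natural map from $\RHom(T,E(1)) \otimes^{\mathrm L}_{B_0} B$ to this complex lies in $\cW$ and defines $\Theta(E)$. This proves (3). Finally, the proof of (1) applies to $G$ and $\Lambda$, with $a = 5$. By Lemma~\ref{Gr} it gives $\Dsg(\Lambda) = 0$, which is (4).
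\end{proof}

From now on we identify $\Ku(X)$ with $\Dsg(B)$, and call the objects in (2) \emph{perfect}. Since $X$ is Gorenstein, Serre duality and mutation through the exceptional collection give the following two facts. For every perfect $Q \in \Ku(X)$ there is a perfect $Q' \in \Ku(X)$ with
\begin{equation}\label{serre}
\Hom(Q',E) \cong \Hom(E,Q)^{\vee} \quad \text{for } E \in \Ku(X).
\end{equation}
Conversely, for every perfect complex $Q'$ on $X$ there is a perfect $Q \in \Ku(X)$ satisfying \eqref{serre}.

\subsection{Matrix factorizations}\label{subsec-mf}
Let $A = \Lambda[z_1, \dots, z_r]$. We consider two kinds of pairs $(\sS,W)$, bigraded by internal and cohomological degree:
\begin{itemize}
\item $\sS = A[t_1, \dots, t_c]$ and $W = \sum t_if_i$, where the $f_i \in R[z]$ are homogeneous of positive degree and $t_i$ has bidegree $(-\deg f_i,2)$. We put $\fr = (J,t_1, \dots, t_c)$.
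\item $\sS = A[p^{\pm 1}]$ and $W = pw$, where $w \in R[z]$ has degree $2$ and $p$ has bidegree $(-2,2)$. We put $\fr = (J)$.
\end{itemize}
A \emph{curved module} is a bigraded $\sS$-module with an endomorphism $d$ of bidegree $(0,1)$ such that $d^2 = W$. It is a \emph{factorization} if its underlying module is induced from the graded semisimple subalgebra $\sS/\fr$, and a \emph{finite factorization} if it is also finitely generated. The homotopy category of finite factorizations is denoted $\MF(\sS,W)$, or $\MF(A,w)$ in the second case. We write $\overline{P} = P \otimes_A \bk$, which is a complex.

Since $\sS$ has finite global dimension, a finitely generated curved module $M$ has a finite left resolution by finite factorizations. We call its totalization $P$ the \emph{resolution} of $M$. It represents the functor of homotopy classes of maps to $M$, and short exact sequences give exact triangles. If $M$ is projective over $A$, then $\overline P \to \overline M$ is a quasi-isomorphism.

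\begin{lemma}\label{minimal}
Let $P$ be a factorization such that $P/P\fr$ has finitely generated cohomology. There is a closed morphism $P \to P'$ to a finite factorization with $d(P') \subset P'\fr$ which is a quasi-isomorphism modulo $\fr$ and induces a bijection on homotopy classes of maps to any finite factorization. In particular, a morphism in $\MF(\sS,W)$ is invertible if it is a quasi-isomorphism modulo $\fr$.
\end{lemma}

\begin{proof}
Write $P = F \otimes_{\sS/\fr} \sS$ and $F = F_1 \oplus F_2 \oplus F_3$, where the differential of $P/P\fr$ kills $F_1$ and maps $F_2$ isomorphically onto $F_3$. Let $\widehat P$ be the $\fr$-adic completion in bigraded modules. It is topologically freely generated by $F_1$, $F_2$, and $dF_2$. The closed submodule generated by $F_2$ and $dF_2$ is stable under $d$ and contractible. Let $P'$ be the quotient. Finitely generated modules are complete, so maps from $P$ to them extend uniquely to continuous maps from $\widehat P$. This gives the first claim. For the second, apply it to the cone.
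\end{proof}

The next statement is the Koszul duality of \cite{Is, Sh, BS}.

\begin{proposition}\label{koszul}
If $f_1, \dots, f_c$ is a regular sequence, there is an equivalence
\[
\kappa \colon \Db(\gr A/(f)) \to \MF\bigl(A[t], \textstyle\sum t_if_i\bigr)
\]
which commutes with $(1)$ and sends a module $M$ to the resolution of $M[t]$.
\end{proposition}

\begin{proof}
Let $\sK = A[\epsilon_1, \dots, \epsilon_c]$ with $d\epsilon_i = f_i$ be the Koszul algebra, which is quasi-isomorphic to $A/(f)$. Every object is represented by a dg $\sK$-module $N$ that is finitely generated and projective over $A$. Define $\kappa(N) = (N[t], d + \sum t_i\epsilon_i)$.

Adjoining divided powers to kill the cycles $\epsilon_i \otimes 1 - 1 \otimes \epsilon_i$ in $\sK \otimes_A \sK$ gives a bimodule resolution of $\sK$, as in \cite{AvB}. Computing with it, we find for any bounded dg module $N'$ that
\[
\RHom_{\sK}(N,N') = \Hom_A(N,N')[t] = \Hom_{\sS}(\kappa N, \kappa N').
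\]
So $\kappa$ is well defined and fully faithful, and has the stated effect on modules.

Let $P$ be a finite factorization, and consider the dg $\sK$-module $N = \Hom_{\sS}(\kappa\sK,P)$, taken in all bidegrees. Since $\kappa\sK$ is a Koszul factorization on the regular sequence $t_1, \dots, t_c$, evaluation at $1$ is a quasi-isomorphism $N \to P/P(t)$. So there is a quasi-isomorphism $N' \to N$ with $N'$ finitely generated and projective over $A$. The evaluation map $\kappa N' \to P$ is a quasi-isomorphism modulo $(t)$, hence modulo $\fr$. It is invertible by Lemma~\ref{minimal}.
\end{proof}

Return to the notation of Section~\ref{subsec-sg}. Derived extension and restriction of scalars along $A_L \to B$ give adjoint functors
\[
j^* \colon \Dsg(A_L) \to \Dsg(B), \qquad j_* \colon \Dsg(B) \to \Dsg(A_L).
\]
Let $\cK \subset \Dsg(B)$ be the thick subcategory generated by the image of $j^*$.

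\begin{corollary}\label{quotient}
There is an equivalence, commuting with $(1)$,
\[
\Ku(X)/\cK \simeq \MF\bigl(A[z_1, \dots, z_c], \, q + \textstyle\sum z_i\ell_i\bigr).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{koszul}, $\Db(\gr B) \simeq \MF(\sS,W)$ with $\sS = A[p,y_1, \dots, y_c]$ and $W = pq + \sum y_i\ell_i$. Inverting $p$ and putting $z_i = y_i/p$ gives a functor to the category on the right. It is essentially surjective: if $P_0$ is a finitely generated $\sS$-submodule generating a finite factorization over $\sS[p^{-1}]$, take the resolution of $P_0 + dP_0$. On morphisms it is localization at $p$. So it is the Verdier quotient by the thick subcategory generated by the cones of $p$.

Now $j^*N$ is represented by $N[\epsilon]$ with $d\epsilon = q$, and $\kappa(N[\epsilon])$ becomes contractible when $p$ is inverted. If $N$ comes from $B$, it already has an operator $\epsilon_0$ with $[d,\epsilon_0] = q$. Then the substitution $\eta = \epsilon - \epsilon_0$ identifies $\kappa(j^*j_*N)$ with the cone of $p$ on $\kappa N$, up to shift and twist. Hence the kernel is generated by $j^*\Db(\gr A_L)$, which contains the projective $B$-modules.
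\end{proof}

\section{The category of the linear equations}\label{sec-linear}

The goal of this section is to construct a suitable heart in $\cD_L = \Dsg(A_L)$. This category is controlled by the scheme
\[
Y = \bP(L) \cap \Gr(2,V^{\vee})
\]
of rank $2$ forms in $L$, which is cut out by five Pfaffian quadrics.

\begin{proposition}\label{hull}
There are a bounded t-structure on $\cD_L$ with heart $\cH$, simple modules $\Sigma_1,\Sigma_2$, and an integral linear combination $\lambda$ of $\chi(-,\Sigma_1)$ and $\chi(-,\Sigma_2)$, such that:
\begin{enumerate}
\item If $N \in \cH$, then $N(2) \in \cD_L^{\leq -3}$ and $N(-2) \in \cD_L^{\geq 3}$.
\item $\lambda$ is positive on nonzero objects of $\cH$, and $\sum_i \lambda(\rH^i_{\cH}(N)) \leq C\hom^{\bullet}(N,\Sigma_1 \oplus \Sigma_2)$ for all $N \in \cD_L$.
\item For each simple module $\Sigma$, there are two consecutive integers outside which $\Hom^i(N,\Sigma)$ vanishes for all $N \in \cH$. Moreover $\hom^{\bullet}(N,\Sigma) \leq C_{\Sigma}\lambda(N)$ for $N \in \cH$.
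\end{enumerate}
If $Y$ is empty, then $\cD_L = 0$.
\end{proposition}

If $L = 0$, then $\cD_L = 0$ by Proposition~\ref{orlov}(4), so we assume $L \neq 0$. We prove the proposition after two lemmas.

\subsection{The scheme of rank two forms}

\begin{lemma}\label{Y}
We have $\dim Y \leq 1$ and $\rH^1(\cO_Y) = 0$.
\end{lemma}

\begin{proof}
Every subspace of $L$ cuts out a subscheme of $G$ of the expected codimension. If $\dim Y \geq 2$, then $Y$ contains a plane or an integral quadric surface, since $\dim \bP(L) \leq 3$. A plane in $\Gr(2,V^{\vee})$ has the form $\bP(\xi \wedge U)$ or $\bP(\wedge^2U)$ with $\dim U = 3$. In either case its three forms vanish in codimension $2$ on $G$, which is impossible.

If $Y$ contains an integral quadric surface but no plane, then the five Pfaffians restrict to scalar multiples of its equation, not all zero. The vector of Pfaffians of a rank $4$ form spans its kernel. So the forms in $L$ have a common kernel vector $v$, and they vanish on the $\bP^3$ of planes containing $v$. This is impossible because $\dim L = 4$.

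The structure sheaf of $\Gr(2,V^{\vee})$ has the Pfaffian resolution \cite{BE}
\[
0 \to \cO(-5) \to \cO(-3)^5 \to \cO(-2)^5 \to \cO.
\]
Its restriction to $\bP(L)$ has cohomology sheaves supported on $Y$, the top one being $\cO_Y$. As $\dim Y \leq 1$, its first hypercohomology is $\rH^1(\cO_Y)$. This vanishes because $\rH^1(\cO)$, $\rH^2(\cO(-2))$, $\rH^3(\cO(-3))$, and $\rH^4(\cO(-5))$ vanish on $\bP(L)$.
\end{proof}

\subsection{The linear t-structure}

\begin{lemma}\label{linear}
There are a bounded t-structure on $\cD_L$ with heart $\cH_{\mathrm{lin}}$ and t-exact functors $\Psi_0,\Psi_1 \colon \cD_L \to \Db(\bP(L))$ such that:
\begin{enumerate}
\item $\Psi_v(N(1)) \cong \Psi_v(N)(-1)[2]$.
\item The simple modules $\Sigma$ correspond to the pairs $(v,m) \in \{0,1\} \times \bZ$ in such a way that $\Hom^i(N,\Sigma)^{\vee} \cong \rH^{s-i}(\Psi_v(N)(m))$, with $s$ depending only on $\Sigma$.
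\item For $N \in \cH_{\mathrm{lin}}$, the sheaf $\Psi_1N$ is an $\cO_Y$-module, and there are maps
\[
V \otimes \Psi_1(N)(-1) \twoheadrightarrow \Psi_0N \hookrightarrow V^{\vee} \otimes \Psi_1N.
\]
\item $\Psi_1$ is faithful on $\cH_{\mathrm{lin}}$, and every subsheaf of $\Psi_1N$ comes from a subobject of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We represent objects by finite factorizations $P = \overline P \otimes_{\bk} A$ of $y = \sum y_i\ell_i$ over $\sS = A[y_1, \dots, y_c]$. We also regard $y$ as an alternating form on $V$ with values in $k[y_1, \dots, y_c]$.

\smallskip\noindent\textbf{Step 1: The functors.}
Give an element of $Pe_v$ of bidegree $(j,i)$ the \emph{weight} $i + 2j - v$. Then $d$ has weight $1$, the $y_i$ have weight $0$, and $A_{(m)}$ has weight $m$. Only finitely many weights $u$ occur in $\overline P$. We can write $d = d_0 + d_1 + \cdots$, with $d_m(\overline P^u) \subset \overline P^{u+1-m} \otimes A_{(m)}$. Then
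\begin{equation}\label{d}
d_0^2 = 0, \qquad d_0d_1 + d_1d_0 = 0, \qquad d_1^2 + d_0d_2 + d_2d_0 = y.
\end{equation}
Thus $(\overline Pe_v,d_0)$ is a bounded complex of free $k[y_1, \dots, y_c]$-modules, indexed by weight and graded by $-j$. Let $\Psi_v(P)$ be the associated complex of sheaves. Then (1) holds. The complex of maps from $P$ to $\bk[y_1, \dots, y_c]$ is dual to $\overline P$. So by Proposition~\ref{koszul}, $\Psi_0P$ and $\Psi_1P$ vanish exactly when $P$ corresponds to a perfect complex of $A_L$-modules. Hence the $\Psi_v$ descend to $\cD_L$, where together they detect isomorphisms.

\smallskip\noindent\textbf{Step 2: Morphisms.}
Morphisms from $P$ to $P'$ in $\cD_L$ are computed by the \v{C}ech complex of $\Hom_{\sS}(P,P')$ with respect to $y_1, \dots, y_c$. Indeed, this complex is the colimit of the $\Hom_{\sS}(P \otimes I_m,P')$, where $I_m$ is the truncated Koszul complex on $y_1^m, \dots, y_c^m$. The maps $P \otimes I_m \to P$ are invertible in $\cD_L$ by Step 1. The colimit is acyclic when $P'$ is zero in $\cD_L$, as the $y_i$ then act nilpotently on $P'$. This proves the claim. Now take for $P'$ the resolution of $\Sigma[y_1, \dots, y_c]$, and apply Serre duality on $\bP(L)$ to obtain (2).

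\smallskip\noindent\textbf{Step 3: The t-structure.}
Say that $P$ lies in degrees $\leq 0$, or $\geq 1$, if both $\Psi_vP$ do. Suppose $P$ lies in degrees $\leq 0$ and $P'$ in degrees $\geq 1$. Filter the \v{C}ech complex by length; the filtration is finite in each degree. The zeroth cohomology of the $m$-th graded piece is a sum of spaces $\Hom(\Psi_vP,\Psi_{v'}(P')(l)[-m])$, and these vanish as $m \geq 0$. So $\Hom(P,P') = 0$.

For any $P$, the relations \eqref{d} show that
\[
\tau P = \bigl(\overline P^{<0} \oplus \ker(d_0|_{\overline P^0})\bigr) \otimes A
\]
is a curved submodule. The resolutions of $\tau P$ and $P/\tau P$ give a truncation triangle.

\smallskip\noindent\textbf{Step 4: The heart.}
Let $P$ be in the heart, and let $M = M_0 \oplus M_1$ be the weight $0$ cohomology of $\overline P$, with $M_v = Me_v$. By \eqref{d}, $d_1$ makes $M \otimes A$ a curved module. The maps $P \leftarrow \tau P \to M \otimes A$ induce isomorphisms in $\cD_L$.

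Both $\Hom(T_0,T_1)$ and $\Hom(T_1,T_2)$ are $V^{\vee}$. So $d_1$ amounts to maps $\alpha(u) \colon M_0 \to M_1$ of degree $0$ and $\beta(u) \colon M_1 \to M_0$ of degree $1$, depending linearly on $u \in V$. The two compositions in $\Lambda$ are the inclusion $V^{\vee} \otimes V^{\vee} \subset \Hom(\cU,\cU^{\vee})$ and the wedge product. Therefore $d_1^2 = y$ reads
\[
\alpha(u)\beta(v) = y(u,v), \qquad \beta(v)\alpha(u) - \beta(u)\alpha(v) = y(u,v).
\]
Multiply the second relation by $\alpha(a)$ on the left and $\beta(b)$ on the right. We obtain
\[
y(a,v)y(u,b) - y(a,u)y(v,b) = y(u,v)y(a,b) \quad \text{on } M_1,
\]
so the Pfaffians annihilate $M_1$. The forms $y(u,v)$ have no common zero on $\bP(L)$. Hence the second relation also shows that, on sheaves, $\alpha$ is injective and $\beta$ is surjective. This proves (3). It follows that the exact functor $\Psi_1$ kills no nonzero object, so it is faithful. Finally, a graded submodule $M_1' \subset M_1$ together with $M_0' = \sum_v \beta(v)M_1'$ defines a curved submodule of $M \otimes A$. This proves (4).
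\end{proof}

\subsection{The tilt}

\begin{proof}[Proof of Proposition~\ref{hull}]
The last assertion follows from Lemma~\ref{linear}(3),(4). In $\cH_{\mathrm{lin}}$ put
\[
\cT = \{N \mid \Psi_1N \text{ is globally generated}\}, \qquad \cF = \{N \mid \rH^0(\Psi_1N) = 0\}.
\]
By Lemma~\ref{Y}, globally generated sheaves on $Y$ have no $\rH^1$. So by Lemma~\ref{linear}(4) this is a torsion pair, the torsion part being given by the subsheaf generated by global sections. Let $\cH = \langle \cF[1],\cT \rangle$ be the tilt. Then (1) follows from Lemma~\ref{linear}(1).

For a sheaf $\cG$ on $Y$ put $\deg \cG = \chi(\cG(1)) - \chi(\cG)$. Fix an integer $b \geq \max(1,\deg\cO_Y)$, and define
\[
\lambda(N) = 2b\,\chi(\Psi_1N) - \deg(\Psi_1N).
\]
This has the required form, with $\Sigma_1,\Sigma_2$ corresponding to the pairs $(1,0)$ and $(1,1)$.

Let $\cG = \Psi_1N$. If $0 \neq N \in \cT$, then $\chi(\cG) > 0$ and $\cG$ is a quotient of $\cO_Y^{\chi(\cG)}$, so $\deg\cG \leq b\chi(\cG)$. If $0 \neq N \in \cF$, then $\chi(\cG) \leq 0 < \deg\cG$. Thus $\lambda$ is positive on $\cH$, and in both cases
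\begin{equation}\label{chideg}
|\chi(\cG)| \leq |\lambda(N)| \quad \text{and} \quad \deg\cG \leq |\lambda(N)|.
\end{equation}
For any $N \in \cH_{\mathrm{lin}}$, the values of $|\lambda|$ on its torsion and torsion free parts add up to at most
\[
2b\,h^{\bullet}(\cG) + \deg\cG \leq (2b+1)h^{\bullet}(\cG) + h^{\bullet}(\cG(1)).
\]
The hypercohomology spectral sequence degenerates for complexes supported on $Y$. So summing over the cohomology sheaves of a complex gives (2).

By Lemma~\ref{linear}(3), for both $v$ we have $\rH^1(\Psi_v(N)(m)) = 0$ if $N \in \cT$ and $m \geq 1$, and $\rH^0(\Psi_v(N)(m)) = 0$ if $N \in \cF$ and $m \leq 0$. So for $N \in \cH$, the cohomology of $\Psi_v(N)(m)$ lies in degrees $-1,0$ if $m \geq 1$, and in degrees $0,1$ if $m \leq 0$. This is the first half of (3).

For the second half, it suffices to bound $h^{\bullet}(\Psi_v(N)(m))$ for $N$ in $\cT$ or $\cF$. By Lemma~\ref{linear}(3) we may take $v = 1$. On $\cT$ we have $h^1(\cG(m)) \leq \chi(\cG)h^1(\cO_Y(m))$. On $\cF$ we have $h^0(\cG(m)) \leq |m|\deg\cG$, by restriction to a general hyperplane. In both cases \eqref{chideg} bounds the Euler characteristic, and hence the other cohomology group.
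\end{proof}

\section{Stability conditions on matrix factorizations}\label{sec-mf}

In this section $A = \Lambda[z_1, \dots, z_r]$, and $w \in R[z]$ is any element of degree $2$, possibly zero. For a factorization $P$, let $h(P)$ be the cohomology of $\overline P/(p-1)$. This is a $\bk$-module graded by total degree, that is, by the sum of the two degrees. For finite $P$, let $\theta(P) \in \mathrm K(\bk) = \bZ^2$ be its Euler characteristic.

\begin{definition}
A pre-stability condition $(Z,\cP)$ on $\MF(A,w)$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $\cP(\phi)(1) = \cP(\phi+1)$ for all $\phi$.
\item[(G2)] $Z = \zeta \circ \theta$ for a homomorphism $\zeta \colon \bZ^2 \to \bQ + \sqrt{-1}\,\bQ$.
\item[(G3)] There is a constant $C$ such that, for all $E \in \cP((0,1])$, the module $h(E)$ lies in degrees $[-C,C]$ and $\dim h(E) \leq C\ms(E)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{mf}
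For all $r$ and $w$, the category $\MF(A,w)$ has a good pre-stability condition.
\end{theorem}

We first show that the assertion does not depend on $(r,w)$. Then we verify it in one case.

\subsection{Changing the quadric}

\begin{lemma}\label{induce}
Let $\Phi \colon \MF(A,w) \to \MF(A',w')$ be an exact functor which commutes with $(1)$, has a left adjoint $\Phi^{\mathrm L}$, and satisfies $h \circ \Phi \cong h^{\oplus u}$ for some $u \geq 1$. Let $(Z',\cP')$ be a good pre-stability condition on the target such that $\Phi\Phi^{\mathrm L}$ preserves every $\cP'(\phi)$. Then $(Z' \circ \Phi,\Phi^{-1}\cP')$ is a good pre-stability condition.
\end{lemma}

\begin{proof}
By Lemma~\ref{minimal}, $\Phi$ kills no nonzero object. Fix $\phi \in \bR$ and an object $E = E_0$. Given $E_m$, take the triangle
\[
U_m \to \Phi E_m \to V_m, \qquad U_m \in \cP'(>\phi), \quad V_m \in \cP'(\leq\phi),
\]
and let $E_{m+1}$ be the mapping cone of $\Phi^{\mathrm L}U_m \to E_m$. Let $E_{\infty}$ be the union of the $E_m$. It is a factorization, in general not finite.

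The composite $U_m \to \Phi E_{m+1}$ vanishes, so $\Phi E_m \to \Phi E_{m+1}$ factors through $V_m$. Its fiber $\Phi\Phi^{\mathrm L}U_m$ lies in $\cP'(>\phi)$, so the induced map $V_m \to V_{m+1}$ is an isomorphism. From the sequence $\Phi E_0 \to V_0 \to \Phi E_1 \to V_1 \to \cdots$ we obtain
\[
h(E_{\infty})^{\oplus u} = \varinjlim h(\Phi E_m) = h(V_0),
\]
which has finite dimension. Let $E_{\infty} \to E'$ be given by Lemma~\ref{minimal}. The composite $V_0 \to \Phi E_1 \to \Phi E'$ is an isomorphism on $h$, hence an isomorphism. Thus $\Phi$ sends $E \to E'$ to the truncation $\Phi E \to V_0$. Applying this at the finitely many HN phases of $\Phi E$ lifts its HN filtration to $E$.

Now suppose $\Phi E \in \cP'(>\phi)$ and $\Phi F \in \cP'(\leq\phi)$. Then $E' = 0$. Since $\Hom(\Phi^{\mathrm L}U_m,F) = 0$, a closed morphism $E \to F$ extends successively to all the $E_m$, and so to $E_{\infty}$. Up to homotopy it factors through $E'$, so it vanishes. Therefore $\Phi^{-1}\cP'$ is a slicing. Conditions (G1)--(G3) are inherited.
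\end{proof}

\begin{proposition}\label{transfer}
If Theorem~\ref{mf} holds for one pair $(r,w)$, then it holds for all.
\end{proposition}

\begin{proof}
Let $z$ be a new variable, and let $w' = w + z\ell'$ with $\ell'$ a linear form. We compare $\MF(A,w)$ and $\MF(A[z],w')$. Let $i^*$ be reduction modulo $z$. Let $i_*P = P[z] \otimes K$, where $K$ is the Koszul factorization with basis $1,\epsilon$ and differential
\[
d\epsilon = z, \qquad d1 = p\ell'\epsilon.
\]
Here $\epsilon$ has bidegree $(1,-1)$. We have $h \circ i^* = h$ and $h \circ i_* = h^{\oplus 2}$.

The projection $i_*P \to P$ has contractible kernel, so $i_*P$ is the resolution of $P$ regarded as a curved module killed by $z$. Hence $i^*$ is left adjoint to $i_*$, and $i_*i^*F$ is the cone of $z \colon F(-1) \to F$. The dual of $K$ is the Koszul factorization for $-\ell'$ twisted by $(1)[-1]$. So the same projection gives $\Hom(i_*P,F) = \Hom(P,i^*F(1)[-1])$, and $i_*(1)[-1]$ is left adjoint to $i^*$. Finally, $i^*i_*P$ is an extension of $P$ by $P(-1)[1]$.

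By (G1), the functor $(-1)[1]$ preserves every slice of a good pre-stability condition. So Lemma~\ref{induce} applies both to $i_*$ and to $i^*$, and the theorem holds for $(A,w)$ if and only if it holds for $(A[z],w')$.

For a linear form $\ell \in R[z_1, \dots, z_r]$ we may use $z - \ell$ as the new variable. This shows that the theorem for $(A[z],w')$ is also equivalent to the theorem for $(A,w + \ell\ell')$, when $\ell'$ does not involve $z$. Every quadric is a sum of products of linear forms, so the result follows.
\end{proof}

\subsection{The case of a K3 surface}
Let $S \subset G$ be a smooth intersection of three hyperplanes and a quadric, with hyperplane class $H$. It is a K3 surface with $H^2 = 10$. For an object with Mukai vector $(r,\Delta,s)$, put $e = H \cdot \Delta$ and $\mu = e/r$.

We recall what we need from \cite[\S\S6, 7, 10, 11]{Br08}. For real divisor classes $\beta,\omega$ with $\omega$ ample, let $Z_{\beta,\omega}$ be the Mukai pairing with $\exp(\beta + \sqrt{-1}\,\omega)$. Call $(\beta,\omega)$ \emph{admissible} if $Z_{\beta,\omega}(\delta) \notin \bR_{\leq 0}$ for every Mukai vector $\delta$ of square $-2$ and positive rank. This holds whenever $\omega^2 > 2$.
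\begin{itemize}
\item An admissible pair defines a stability condition $\sigma_{\beta,\omega}$, which depends continuously on the pair. Its heart is the tilt of $\mathrm{Coh}(S)$ at $\omega$-slope $\beta \cdot \omega$.
\item It is the only stability condition with central charge $Z_{\beta,\omega}$ for which all skyscraper sheaves are stable of phase $1$.
\end{itemize}
The proofs of these statements rest on Serre duality, Riemann--Roch, and the Hodge index theorem, and are valid over $k$; see also \cite{MYY}, where positive characteristic is allowed. We also use that the masses for two stability conditions in the same connected component have bounded ratio \cite[\S8]{Br07}, and that mass is subadditive in exact triangles \cite[Proposition 3.3]{Ik}.

Let $\cU^{\perp} = \ker(V^{\vee} \otimes \cO_S \to \cU^{\vee})$, which has Mukai vector $(3,-H,2)$. The image of the pairing $\cU \boxtimes \cU^{\perp} \to \cO_{S \times S}$ is the ideal of the diagonal, which has projective dimension $1$. So its kernel $\cE$ is a vector bundle of rank $5$. Its restrictions to $\{x\} \times S$ fit into sequences
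\[
0 \to \cE_x \to (\cU^{\perp})^{\oplus 2} \to I_x \to 0
\]
and have Mukai vector $(5,-2H,4)$. By \eqref{Theta} and the standard bimodule resolution of $\Lambda_0$, the functor $\Theta$ is the twist by $\cO(1)$ followed by the Fourier--Mukai functor with kernel
\[
[\,\cU \boxtimes \cU^{\perp} \to \cO_{S \times S} \to \cO_{\mathrm{diag}}\,] \cong \cE[2].
\]
In particular $\Theta(\cO_x) = \cE_x[2]$, so $\cE_x$ is simple. By Riemann--Roch, $\Theta$ acts by
\begin{equation}\label{action}
(r,e,s) \mapsto (4r + 2e + 5s, \ -20r - 9e - 20s, \ 5r + 2e + 4s).
\end{equation}
Take $\beta_0 = -\frac25H$ and $\omega_0 = \frac15H$. Then
\begin{equation}\label{ZS}
Z := Z_{\beta_0,\omega_0} = (r-s) + \tfrac{-2+\sqrt{-1}}{5}(e + 4r), \qquad Z \circ \Theta = -Z.
\end{equation}

\begin{lemma}\label{choose}
We can choose $S$ and $x_0 \in S$ so that $Y$ is empty, $\cU^{\perp}$ is slope semistable, and $\cE_{x_0}$ is slope stable.
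\end{lemma}

\begin{proof}
Fix $x_0 \in G$, and consider the affine space of tuples $(\ell_1,\ell_2,\ell_3,q)$ vanishing at $x_0$. Since $G$ is homogeneous, the general member is smooth by Bertini's theorem. It has $Y = \emptyset$ because $\Gr(2,V^{\vee})$ has codimension $3$. Semistability and geometric stability are open conditions \cite[\S2.3]{HL}, so it suffices to treat the generic fiber $S_{\eta}$. Semistability is preserved by field extension, and so is slope stability of a simple vector bundle \cite[\S\S1.5, 1.6]{HL}. Hence we may work over the function field itself.

Over $G \setminus \{x_0\}$, the total space of the family is a vector bundle. Therefore $\Pic(S_{\eta}) = \bZ H$. A saturated subsheaf of a trivial bundle with $c_1 = 0$ is trivial, and $\rH^0(\cU^{\perp}) = 0$. So every nonzero subsheaf of $\cU^{\perp}$ has $e \leq -10$, and $\cU^{\perp}$ is stable of slope $-10/3$. It is also simple, being a shift of the spherical twist of $\cU^{\vee}$ along $\cO$.

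If $\cE_{x_0}$ were not stable, it would contain a stable bundle of rank at most $4$ with slope in $[-4,-10/3]$. This bundle would have $(r,e) = (3,-10)$, and so be isomorphic to $\cU^{\perp}$. It would then be a direct summand of $(\cU^{\perp})^{\oplus 2}$, hence of $\cE_{x_0}$. This contradicts simplicity.
\end{proof}

Fix such a surface. By Proposition~\ref{hull} and Corollary~\ref{quotient} we have
\begin{equation}\label{K3MF}
\Db(S) \simeq \MF\bigl(\Lambda[z_1,z_2,z_3], \, q + \textstyle\sum z_i\ell_i\bigr),
\end{equation}
and $\Theta$ corresponds to $(1)$.

\begin{lemma}\label{admissible}
The pair $(\beta_0,tH)$ is admissible for all $t \geq \frac15$.
\end{lemma}

\begin{proof}
Let $\delta = (r,\Delta,s)$ violate the condition. Then $e = -4r$ and $(\frac45 + 5t^2)r - s \leq 0$, so $s \geq r$. The Hodge index theorem gives $2rs - 2 = \Delta^2 \leq \frac85r^2$. Hence $r = s = 1$ or $r = s = 2$.

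In the first case $\chi(\cE_{x_0},\cO(\Delta)) = 1$. This is impossible, as the two bundles are stable, nonisomorphic, and of the same slope. In the second case $D = \Delta + H$ satisfies $D^2 = 0$ and $D \cdot H = 2$. It is effective by Riemann--Roch, so it is a conic or a sum of two lines. But then $D^2 < 0$.
\end{proof}

Let $\sigma = \sigma_{\beta_0,\omega_0}$. By the lemma, it lies in the same connected component as all the $\sigma_{\beta,H}$.

\begin{lemma}\label{invariant}
The autoequivalence $\Theta[-1]$ fixes $\sigma$.
\end{lemma}

\begin{proof}
We claim that every $\cE_x$ is slope semistable. Otherwise there is a sequence $0 \to F \to \cE_x \to F' \to 0$, where $F \neq 0$ has all HN slopes $> -4$, and $F'$ is torsion free of rank less than $5$ with all HN slopes $\leq -4$. Since $\cE_{x_0}$ is stable,
\[
\Hom(\cE_{x_0},F') = 0 \quad \text{and} \quad \Ext^2(\cE_{x_0},F) = \Hom(F,\cE_{x_0})^{\vee} = 0.
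\]
The inverse of $\Theta$ is $\mathrm R\mathrm{pr}_{1*}(\cE^{\vee} \otimes \mathrm{pr}_2^*(-))(-1)$. The degree $0$ cohomology sheaf of $\Theta^{-1}F'$ is torsion free, and it is generically zero by semicontinuity. So it vanishes. Since $\Theta^{-1}\cE_x = \cO_x[-2]$, the long exact sequence shows that $\Theta^{-1}F$ is a sheaf placed in degree $2$. Its fiber at $x_0$ vanishes, so it is torsion and $\Im Z(\Theta^{-1}F) \geq 0$. But $\Im Z(\Theta^{-1}F) = -\Im Z(F) < 0$ by \eqref{ZS}. This proves the claim.

Thus $\cE_x[1]$ lies in the heart of $\sigma$ and has $Z = -1$. By \eqref{ZS}, all real values of $Z$ are integers, so $\cE_x[1]$ is stable of phase $1$. The pullback of $\sigma$ by $\Theta[-1]$ therefore has central charge $Z$ and makes all skyscraper sheaves stable of phase $1$. So it equals $\sigma$.
\end{proof}

\begin{lemma}\label{massK3}
For every $F \in \Db(S)$, we have $\hom^{\bullet}(F,E) \leq C_F\,\ms_{\sigma}(E)$ for all $E$.
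\end{lemma}

\begin{proof}
Twisting by $\cO(1)$ preserves the connected component of $\sigma$, so it changes masses by a bounded factor. The $T(i)$ generate $\Db(S)$ as a thick subcategory, so it suffices to treat $F = T$. Put $E_T = \RHom(T,E) \otimes^{\mathrm L}_{\Lambda_0} T$. The triangle $E_T \to E \to \Theta(E(-1))$ and Lemma~\ref{invariant} give $\ms_{\sigma}(E_T) \leq C\ms_{\sigma}(E)$.

Since $\Lambda_0$ is hereditary, $E_T$ is the direct sum of the objects $\Ext^i(T,E) \otimes^{\mathrm L}_{\Lambda_0} T[-i]$. The functor $- \otimes^{\mathrm L}_{\Lambda_0} T$ sends the two simple modules to $\cO$ and $\cU^{\perp}[1]$. Both lie in the heart of $\sigma' = \sigma_{-H/5,H}$, and the imaginary parts of their central charges are $2$ and $4$. Hence $2\hom^{\bullet}(T,E) \leq \ms_{\sigma'}(E_T) \leq C\ms_{\sigma}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mf}]
By Proposition~\ref{transfer}, it suffices to show that $\sigma$ is good under the equivalence \eqref{K3MF}. Condition (G1) is Lemma~\ref{invariant}.

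Let $F$ be the resolution of the curved module $\bk[p^{\pm 1}]$. Then $\Hom^{\bullet}(E,F \oplus F(1)[-1])$ is the graded dual of $h(E)$. So (G3) follows from Lemma~\ref{massK3} and Serre duality, since objects of the heart are complexes of sheaves in degrees $-1$ and $0$.

For (G2), note that $\mathrm K(\gr\Lambda)$ is a free $\bZ[\xi^{\pm 1}]$-module on the classes of $e_0\Lambda$ and $e_1\Lambda$, where $\xi$ acts by $(-1)$. By the definition of $\kappa$, the value of $\theta$ on $N \in \Db(\gr B)$ is its class in this group evaluated at $\xi = -1$. That class is determined by the Hilbert series of $Ne_0$ and $Ne_1$. So $\theta(E)$ depends only on the numbers $\chi(T_a,E)$, hence only on $(r,e,s)$. Moreover $\theta \circ \Theta = -\theta$.

The Hilbert series matrix of $\Lambda$ has no pole at $\xi = -1$, and it is inverse to the matrix of classes of the two simple modules. So $\theta$ has rank $2$. By \eqref{action}, the linear forms in $(r,e,s)$ negated by $\Theta$ form a plane. This plane is therefore spanned by the components of $\theta$, and (G2) follows from \eqref{ZS}.
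\end{proof}

We record the form in which (G3) will be used.

\begin{lemma}\label{negative}
Fix a good pre-stability condition on $\MF(A,w)$ and an object $F$. Then for all $E \in \cP((0,1])$,
\[
\sum_{i \leq 0} \bigl(\hom^i(E,F) + \hom^i(F,E)\bigr) \leq C_F\,\ms(E).
\]
\end{lemma}

\begin{proof}
By (G3) and Lemma~\ref{minimal}, $E$ is represented by a direct sum of at most $C\ms(E)$ modules from a fixed finite list. Between two fixed finitely generated projective $A[p^{\pm 1}]$-modules, the maps of bidegree $(0,i)$ form a space of finite dimension, which vanishes for $i \ll 0$.
\end{proof}

\section{Stability conditions on $\Ku(X)$}\label{sec-glue}

In this section we prove the results stated in the introduction. Let $X$ be any GM scheme. Write $\cD = \Ku(X)$, and let $\rho \colon \cD \to \bar\cD = \cD/\cK$ be the quotient functor. By Corollary~\ref{quotient} and Theorem~\ref{mf}, $\bar\cD$ has a good pre-stability condition. Denote its central charge, mass, and heart by $\bar Z$, $\bar\ms$, and $\bar\cA$. We equip $\cD_L$ with the t-structure of Proposition~\ref{hull}.

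\subsection{The heart}
The right adjoint of $j_*$ is $j^*(2)[-1]$. So $j^*$ has the left adjoint $j_! = j_*(2)[-1]$. The unit and counit fit into triangles
\begin{equation}\label{unit}
N \to j_*j^*N \to N(-2)[1], \qquad N(2)[-1] \to j_!j^*N \to N.
\end{equation}
For $N \in \cH$, Proposition~\ref{hull}(1) gives $N(-2)[1] \in \cD_L^{\geq 2}$ and $N(2)[-1] \in \cD_L^{\leq -2}$.

\begin{lemma}\label{K}
\begin{enumerate}
\item $j^*\cH$ is the heart of a bounded t-structure on $\cK$.
\item If $j_*E \in \cD_L^{\geq m}$ and $N = \rH^m(j_*E)$, then the cone $E'$ of $j^*N[-m] \to E$ satisfies $j_*E' \in \cD_L^{\geq m+1}$. Dually, if $j_!E \in \cD_L^{\leq m}$ and $N = \rH^m(j_!E)$, then the fiber $E'$ of $E \to j^*N[-m]$ satisfies $j_!E' \in \cD_L^{\leq m-1}$.
\item If $\Hom(E,\cK^{\geq m+1}) = 0$ and $\Hom(\cK^{\leq m},F) = 0$, then $\rho$ is injective on $\Hom(E,F)$.
\end{enumerate}
\end{lemma}

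\begin{proof}
By \eqref{unit}, the map $\Hom^i(N,N') \to \Hom^i(j^*N,j^*N')$ is bijective for $N,N' \in \cH$ and $i \leq 1$. So $j^*\cH$ is an admissible abelian subcategory closed under extensions. It is therefore the heart of a bounded t-structure on the triangulated subcategory that it generates \cite[1.3.13, 1.3.14]{BBD}. That subcategory is thick \cite{LC}, so it equals $\cK$.

Part (2) follows from \eqref{unit} and the long exact cohomology sequence. For (3), a morphism killed by $\rho$ factors through an object $K \in \cK$. By the first hypothesis it factors through $\tau^{\leq m}K$, and by the second it vanishes.
\end{proof}

\begin{proposition}
The subcategories
\[
\cD^{\leq 0} = \{E \mid \rho E \in \bar\cD^{\leq 0}, \ j_!E \in \cD_L^{\leq 0}\}, \qquad
\cD^{\geq 0} = \{E \mid \rho E \in \bar\cD^{\geq 0}, \ j_*E \in \cD_L^{\geq 0}\}
\]
form a bounded t-structure on $\cD$, for which $j^*$ and $\rho$ are t-exact.
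\end{proposition}

\begin{proof}
By \eqref{unit}, $\cK^{\leq 0} \subset \cD^{\leq 0}$ and $\cK^{\geq 0} \subset \cD^{\geq 0}$. Lemma~\ref{K}(3) with $m = 0$ gives $\Hom(\cD^{\leq 0},\cD^{\geq 1}) = 0$.

Given $E$, represent the truncation $\rho E \to \tau^{\geq 1}\rho E$ by a morphism $E \to E_1$ in $\cD$. After applying Lemma~\ref{K}(2) to $E_1$ finitely many times, we may assume $E_1 \in \cD^{\geq 1}$. Let $E_0$ be the fiber of $E \to E_1$. The dual half of Lemma~\ref{K}(2) gives a triangle $E_0' \to E_0 \to K$ with $E_0' \in \cD^{\leq 0}$ and $K \in \cK^{\geq 1}$. The cone of $E_0' \to E$ is an extension of $E_1$ by $K$, so it lies in $\cD^{\geq 1}$. Boundedness follows from that of the t-structures on $\bar\cD$ and $\cD_L$.
\end{proof}

Let $\cA$ be the heart. Call $E \in \cA$ \emph{torsion} if $\rho E = 0$, that is, if $E \in j^*\cH$. Call it \emph{torsion free} if it has no nonzero torsion subobject, that is, if $j_*E \in \cD_L^{\geq 1}$. By Lemma~\ref{K}(2), every $E \in \cA$ has a torsion subobject $E_t$ with torsion free quotient $E_f$.

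Every subobject of $\rho E$ is the image of a subobject of $E$. Indeed, represent its inclusion by a morphism $F \to E$ in $\cD$, and take the image of $\rH^0(F)$.

\subsection{A bound for torsion free objects}

\begin{lemma}\label{bound}
For every perfect $Q \in \cD$, we have $\hom^{\bullet}(E,Q) \leq C_Q\,\bar\ms(\rho E)$ for all torsion free $E \in \cA$.
\end{lemma}

\begin{proof}
First suppose that in addition $j_!E \in \cD_L^{\leq -1}$, so that
\[
\Hom(E,\cK^{\geq 0}) = 0 = \Hom(\cK^{\leq 0},E).
\]
By Proposition~\ref{orlov}(2), we may assume $Q$ is a shift of a simple module. By Proposition~\ref{hull}(3), we may choose the shift so that $\Hom^i(j^*\cH,Q) = 0$ for $i \neq 0,1$. Let $Q'$ be as in \eqref{serre}. Then $\Hom(\cK^{\leq -1},Q[i]) = 0$ for $i \leq 0$, and $\Hom(Q'[i],\cK^{\geq 1}) = 0$ for $i \geq 1$. So Lemma~\ref{K}(3) gives injections
\begin{align*}
\Hom^i(E,Q) &\hookrightarrow \Hom^i(\rho E,\rho Q) && (i \leq 0), \\
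\Hom^i(E,Q)^{\vee} = \Hom^{-i}(Q',E) &\hookrightarrow \Hom^{-i}(\rho Q',\rho E) && (i \geq 1).
\end{align*}
Lemma~\ref{negative} now gives the bound for these $E$ and all perfect $Q$.

For an arbitrary torsion free $E$, put $N = \rH^0(j_!E)$ and form the triangle $E' \to E \to j^*N$. By Lemma~\ref{K}(2) and \eqref{unit}, $E'$ is an object of the kind just treated, $\rho E' \cong \rho E$, and $N$ embeds in $\rH^1(j_*E')$. By Proposition~\ref{hull}(2) and adjunction,
\[
\lambda(N) \leq C\hom^{\bullet}(j_*E',\Sigma_1 \oplus \Sigma_2) = C\hom^{\bullet}\bigl(E',j^*(\Sigma_1 \oplus \Sigma_2)(2)\bigr).
\]
The complex $j^*(\Sigma_1 \oplus \Sigma_2)$ has cohomology of finite length, so it is a perfect object of $\cD$. Hence $\lambda(N) \leq C\bar\ms(\rho E)$. By Proposition~\ref{hull}(3) we also have
\begin{equation}\label{torsion}
\hom^{\bullet}(j^*N,Q) \leq C_Q\lambda(N) \quad \text{for all } N \in \cH.
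\end{equation}
Adding the bounds for $E'$ and $j^*N$ finishes the proof.
\end{proof}

\subsection{The central charge}
Regard $\Sigma_1,\Sigma_2$ as $B$-modules, and define $\lambda$ on $\cD$ by the same combination of $\chi(-,\Sigma_1)$ and $\chi(-,\Sigma_2)$ as before. By adjunction, $\lambda(j^*N) = \lambda(N)$. For a rational number $\varepsilon > 0$ put
\[
Z = \bar Z \circ \rho - \varepsilon\lambda.
\]
By Lemma~\ref{bound} we can fix $\varepsilon$ so small that
\begin{equation}\label{small}
|Z(E) - \bar Z(\rho E)| \leq \tfrac18\,\bar\ms(\rho E) \quad \text{for all torsion free } E \in \cA.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{precise}]
We show that $\sigma = (\cA,Z)$ has the required properties.

\smallskip\noindent\textbf{Step 1: Positivity.}
On $\cA$ we have $\Im Z = \Im\bar Z \circ \rho \geq 0$. If $\Im Z(E) = 0$, then $\bar Z(\rho E) = -\bar\ms(\rho E)$, and \eqref{small} gives
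\begin{equation}\label{real}
-Z(E) \geq \varepsilon\lambda(E_t) + \tfrac78\,\bar\ms(\rho E).
\end{equation}
This is positive if $E \neq 0$. So $Z$ is a stability function.

\smallskip\noindent\textbf{Step 2: HN filtrations.}
The image of $Z$ is discrete by (G2). So it suffices to show that $\Re Z$ is bounded below on the subobjects $F$ of any fixed $E \in \cA$. Indeed, the HN polygon of $E$ then has finitely many extremal points on its left side, and \cite[\S3]{Ba} applies.

For $M \in \bar\cA$, let $M^+$ be the part of its HN filtration with phases $> \frac12$. Then
\begin{equation}\label{polygon}
\bar\ms(M) \leq \Im\bar Z(M) + \Re\bar Z(M) - 2\Re\bar Z(M^+).
\end{equation}
Put $m = \bar\ms(\rho E)$. Every subobject of $\rho E$ has $\Re\bar Z \geq -m$ and $\Im\bar Z \leq m$. So \eqref{polygon} gives $\bar\ms(\rho F) \leq \Re\bar Z(\rho F) + 3m$. By \eqref{small},
\[
\Re Z(F_f) \geq \tfrac78\Re\bar Z(\rho F) - \tfrac38m \geq -\tfrac54m.
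\]
Also $F_t \subset E_t$, so $Z(F_t) \geq -\varepsilon\lambda(E_t)$. This gives the lower bound.

\smallskip\noindent\textbf{Step 3: The mass--Hom bound.}
We claim that every semistable $E \in \cA$ satisfies
\begin{equation}\label{mass}
\lambda(E_t) + \bar\ms(\rho E) \leq C|Z(E)|.
\end{equation}
If $\Im Z(E) = 0$, this follows from \eqref{real}. Otherwise $E$ is torsion free. Let $F \subset E$ lift $(\rho E)^+$, and put $m = \bar\ms(\rho E)$. Then $F$ is torsion free and $\bar\ms(\rho F) \leq m$. Semistability and $\Im Z(F) \leq \Im Z(E)$ imply $\Re Z(F) \geq -|Z(E)|$. So \eqref{polygon} and \eqref{small} give $m \leq 4|Z(E)| + \frac38m$, which proves \eqref{mass}.

Combining \eqref{mass} with Lemma~\ref{bound} and \eqref{torsion}, we get $\hom^{\bullet}(E,Q) \leq C_Q|Z(E)|$ for every perfect $Q \in \cD$. By \eqref{serre}, this is Theorem~\ref{precise}(1).

\smallskip\noindent\textbf{Step 4: The support property.}
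The function $\lambda$ factors through $\cN(\Ku(X))$ by \eqref{serre}. As in the proof of Theorem~\ref{mf}, $\theta(\rho E)$ depends only on the class of $\Gamma(E)$ in $\mathrm K(\gr A)$, hence only on the numbers $\chi(T_a,E)$. So by (G2), $Z$ factors through $\cN(\Ku(X))$.

We conclude by the Euler pairing argument which \cite{ALT} attribute to Cheng. Choose finitely many perfect complexes $Q_i$ such that $\|v\| = \sum_i |\chi(Q_i,v)|$ is a norm on $\cN(\Ku(X)) \otimes \bR$. By Step 3, $\|E\| \leq C|Z(E)|$ for all semistable $E$. This proves Theorem~\ref{main} and Theorem~\ref{precise}(2).

Finally, if every nonzero form in $L$ has rank $4$, then $Y$ is empty and $\cK = 0$ by Proposition~\ref{hull}. In this case $\sigma$ is the good pre-stability condition on $\bar\cD = \cD$. Theorem~\ref{precise}(3) then follows from (G1) and Proposition~\ref{orlov}(3).
\end{proof}

\end{document}
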